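\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Gal}{\mathrm{Gal}}

\begin{document}

\title[Capitulation for real cyclic fields]{On the capitulation conjecture of Gras for real cyclic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

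Gras \cite{Gr} has conjectured that the $p$-class group of a totally real number field $K$ capitulates in $K(\mu_\ell)$ for infinitely many primes $\ell$. We prove this for odd $p$ and every real cyclic field $K$ which is linearly disjoint from $\Q(\mu_{p^\infty})$ and has degree not divisible by $p^2$ (Theorem \ref{main}). Nothing is assumed about the class group or the number of ramified primes, and wild ramification is allowed. The primes $\ell$ which we find are inert in $K$ and have positive density. The conjecture in its full generality, and in particular the case $p=2$, is not settled here.

We view the $p$-part of $K(\mu_\ell)/K$ as the beginning of a $\Z_p$-extension and make its Iwasawa module finite. Chebotarev's theorem lets us prescribe this module to first order, through a bilinear form. When $p$ divides the degree, one and the same form has to serve two congruent characters and all the ramified primes at once. Its existence is a problem of linear algebra, which is solved in the appendix.

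\section{The capitulation conjecture}\label{sec:conj}

Let $K$ be a totally real number field and $p$ a prime. We write $A(L)$ for the $p$-part of the class group of a number field $L$. For a prime $\ell\equiv1\bmod 2p^N$ which is unramified in $K$ and for $0\le n\le N$, let $K_n$ be the subextension of degree $p^n$ of $K(\mu_\ell)/K$. One says that $A(K)$ capitulates in $L\supseteq K$ if the map $A(K)\to A(L)$ is zero.

\begin{conj}[Gras, {\cite[Conjecture 1.4]{Gr}}]\label{conj}
\leavevmode
\begin{enumerate}
\item There are infinitely many $\ell$ such that $A(K)$ capitulates in $K(\mu_\ell)$.
\item For $N$ large there are infinitely many $\ell$ such that $\#A(K_{n+1})=\#A(K_n)$ for some $n<N$.
\end{enumerate}
\end{conj}

This is a tame counterpart of Greenberg's conjecture on the cyclotomic $\Z_p$-extension. Capitulation in $K(\mu_f)$ for a suitable \emph{composite} $f$ is known by the work of Gras \cite{Gr97}, Kurihara \cite{Ku} and Bosca \cite{Bo}. These constructions use a compositum of auxiliary fields, whose number depends on the class group. For prime conductor, \cite{Gr} gives sufficient criteria and extensive numerical evidence. For cyclic $K$ the primes $\ell$ which are inert in $K$ are of special interest, since Gras uses capitulation at such primes in his approach to the real abelian Main Conjecture, see \cite[\S1.2]{Gr}.

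Both parts of the conjecture follow from a bound on class numbers, by the following form of the criterion \cite[Theorem 1.1]{Gr}.

\begin{lem}\label{bound}
If $\#A(K_N)\le p^m$ with $m<N$, then $A(K)$ capitulates in $K_m$, and $\#A(K_{n+1})=\#A(K_n)$ for some $n\le m$.
\end{lem}

\begin{proof}
As $K_N/K$ is totally ramified above $\ell$, the norm maps between the groups $A(K_n)$ are surjective. So their orders do not decrease and are at most $p^m$, which gives the second claim. Let $1+T$ act as a generator of $\Gal(K_m/K)$. The ideal $(p,T)^m$ kills $A(K_m)$ and contains $\sum_{i<p^m}(1+T)^i$. This element acts as the composite of the surjection $A(K_m)\to A(K)$ with $A(K)\to A(K_m)$.
\end{proof}

\section{The auxiliary primes}\label{sec:primes}

From now on we work under the following hypothesis.

\medskip
\noindent\textbf{Assumption:} $p$ is odd, $K$ is real and cyclic, $p^2\nmid[K:\Q]$ and $K\cap\Q(\mu_{p^\infty})=\Q$.
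\medskip

The last condition is necessary for the existence of inert primes $\ell\equiv 1\bmod p^N$ for all $N$. We write $G=\Gal(K/\Q)=\Delta\times P$ with $P$ the Sylow $p$-subgroup. If $P\ne1$ we fix a surjection $\theta:G\to\F_p$ and let $q_1,\dots,q_t$ be the primes at which $\theta$ ramifies. If $p$ is among them we take $q_t=p$; in that case $t\ge2$ by our assumption. If $P=1$ we put $t=0$.

Let $S$ consist of $p$ and the primes ramified in $K$. For $S'\supseteq S$ finite, $G_{S'}$ denotes the Galois group of the maximal extension of $\Q$ unramified outside $S'\cup\{\infty\}$, and $G_v\supset I_v$ denote the absolute Galois group of $\Q_v$ and its inertia group. We write $\omega$ for the mod $p$ cyclotomic character, and $\kappa:G_S\to\F_p$ for a non-trivial character of conductor $p^2$.

We let $\varphi$ run through representatives of the Galois conjugacy classes of characters $\Delta\to\bar\F_p^\times$. For a given $\varphi$ we set $\F=\F_p(\varphi)$ and
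\[
U=H^1(G_S,\F(\varphi)),\quad V=H^1(G_S,\F(\varphi^{-1}\omega)),\quad
W=\begin{cases}V^*&\text{if }\varphi\ne1,\\ V^*\oplus\F&\text{if }\varphi=1.\end{cases}
\]
A Selmer structure $\cL$ is a family of subspaces $L_v\subseteq H^1(G_v,\F(\varphi))$ for $v\in S$. It has a Selmer group $U(\cL)\subseteq U$ and a dual Selmer group $V(\cL)\subseteq V$. We denote by $E(\cL)\subseteq V^*\subseteq W$ the annihilator of $V(\cL)$.

Let $v_1,\dots,v_r$ be the subsequence of those $q_i$ for which $\varphi$ is trivial on $G_{q_i}$. For $0\le j\le r$ let $\cF_j$ be the Selmer structure with $L_v=\F\theta$ at $v_1,\dots,v_j$ and with the unramified condition at all other $v\in S$. For $1\le j\le r$ let $\cG_j=\cF_{j-1}+\cF_j$. Changing one local condition at a time into a transverse one is a device from \cite{MR}. We abbreviate $U_j=U(\cF_j)$ and $E_j=E(\cF_j)$.

\begin{lem}\label{selmer}
\leavevmode
\begin{enumerate}
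\item $\dim U_j+\dim E_j=\dim W-1$ and $\dim U(\cG_j)+\dim E(\cG_j)=\dim W$.
\item $U_j=\bigl(\sum_{i\le j}U_i\bigr)\cap\bigl(\sum_{i\ge j}U_i\bigr)$ and $E_j=\bigcap_{i\le j}E_i+\bigcap_{i\ge j}E_i$.
\item $E(\cG_j)=E_{j-1}+E_j$. Let $J$ be the set of $j$ with $(U_{j-1},E_{j-1})=(U_j,E_j)$. For $j\notin J$ we have $U(\cG_j)=U_{j-1}+U_j$. For $j\in J$ we have $U(\cG_j)=U_j\oplus\F u_j$, and the classes $u_j$ are linearly independent modulo $\sum_iU_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\varphi$ is even, the formula of Greenberg and Wiles \cite[(8.7.9)]{NSW} reads
\[
\dim U(\cL)-\dim V(\cL)=h^0(G_S)-1+\sum_{v\in S}\bigl(\dim L_v-h^0(G_v)\bigr),
\]
where $h^0$ denotes the dimension of the invariants in $\F(\varphi)$. The sum is $0$ for $\cF_j$ and $1$ for $\cG_j$, whence (i). A class in $\sum_{i\le j}U_i$ satisfies the conditions of $\cF_j$ at $v_{j+1},\dots,v_r$, and a class in $\sum_{i\ge j}U_i$ satisfies them at $v_1,\dots,v_j$. This gives the first identity of (ii). The same identity holds for the dual Selmer groups, and taking annihilators we get the second one.

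As $V(\cG_j)=V(\cF_{j-1})\cap V(\cF_j)$, all of (iii) except the independence follows from (i). A relation involving $u_j$ can be written as $u_j=u'+u''$ with $u'\in U_0+\sum_{i<j}U(\cG_i)$ and $u''\in U_r+\sum_{i>j}U(\cG_i)$. Comparing local conditions as before we find $u'\in U_{j-1}$ and $u''\in U_j$, which is impossible.
\end{proof}

Next we lift $\varphi$ to characteristic zero. Let $\rho_0$ be its Teichm\"uller lift and, if $P\ne1$, let $\rho_1=\rho_0\zeta^\theta$ with $\zeta$ a primitive $p$-th root of unity. Let $\rho$ be one of these characters. The ring $\fo=\Z_p[\rho]$ has residue field $\F$. We put $(\pi,\cL_\rho)=(p,\cF_0)$ for $\rho_0$ and $(\pi,\cL_\rho)=(\zeta-1,\cF_r)$ for $\rho_1$.

For a finite $\fo$-module $B$ we define a subcomplex $C^\bullet_v(B)$ of the continuous cochains $C^\bullet(G_v,B(\rho))$. If $\rho$ is unramified at $v$, it is $C^\bullet(G_v/I_v,B(\rho))$. Otherwise let $\delta_v\in\{1,\pi\}$ generate the ideal spanned by the values of $\rho-1$ on $G_v$, and let $C^\bullet_v(B)$ be $B$ in degree $0$, the multiples $B\cdot(\rho-1)/\delta_v$ in degree $1$, and zero in higher degrees. For $i\ge1$ we set
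\[
\cC^i(B)=C^i(G_{S'},B(\rho))\oplus\bigoplus_{v\in S'}C^{i-1}(G_v,B(\rho))/C^{i-1}_v(B),
\]
with differential $d(x,(y_v))=(dx,(x_{|G_v}-dy_v))$. This is a Selmer complex in the sense of \cite{Ne} with the term of degree $0$ removed. It is exact as a functor of $B$, and $H^1(\cC(B))$ consists of the \emph{cocycles} whose restrictions lie in $C^1_v(B)$.

Poitou--Tate duality \cite[Ch.~5]{Ne} says that the cup product, followed by the sum of the local invariants, identifies the compactly supported cohomology $H^i_c(G_{S'},\F(\varphi))$ with the dual of $H^{3-i}(G_{S'},\F(\varphi^{-1}\omega))$. Now $C_v^\bullet(\F)$ has no cohomology in degrees $\ge2$, and its $H^1$ is the local condition of $\cL_\rho$ (the unramified one if $v\notin S$). Hence $H^i(\cC(\F))=0$ for $i\ge3$ and
\begin{equation}\label{H2}
H^2(\cC(\F))=V(\cL_\rho)^*=V^*/E(\cL_\rho).
\end{equation}
In particular enlarging $S'$ does not change the cohomology of $\cC(\F)$, and so it does not change that of any $\cC(B)$.

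\begin{lem}\label{matrix}
There is a diagonal matrix $D=\mathrm{diag}(\pi^{s_1},\dots,\pi^{s_n})$ with $1\le s_i\le\infty$ such that $\cC(B)$ is quasi-isomorphic to $B^n\xrightarrow{D}B^n$, placed in degrees $1$ and $2$, functorially in $B$. If $\rho=1$ then $n=0$. Otherwise exactly one $s_i$ is infinite, and the kernel of $D$ on $\fo^n$ is generated by the cocycle $\rho-1$ if $\varphi\ne1$, and by $(\rho-1)/\pi$ if $\varphi=1$.
\end{lem}

\begin{proof}
Take $S'=S$. The complex $\cC=\varprojlim\cC(\fo/\pi^e)$ consists of complete torsion-free $\fo$-modules, and $\cC\otimes B=\cC(B)$. In each degree, lift a complement of the cocycles of $\cC(\F)$ to a direct summand $X^i$ of $\cC^i$. The modules $X^i\oplus dX^{i-1}$ form a contractible subcomplex which is a direct summand in each degree. The quotient by it has free terms, zero differential modulo $\pi$, and reduction $H^\bullet(\cC(\F))$. By \eqref{H2} and Lemma \ref{selmer}(i), its two non-zero terms have the same rank, and we take the Smith normal form. An element of $\ker D$ is a cocycle whose restriction to $G_K$ is an everywhere unramified homomorphism to $\fo$, hence zero. So it factors through $G$ and is proportional to $\rho-1$. Conversely the two cocycles named above satisfy the local conditions. Finally $U_0=0$ if $\varphi=1$.
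\end{proof}

Let $(a_i)$ and $(b_i)$ be the resulting bases of $H^1(\cC(\F))$ and $V^*/E(\cL_\rho)$. For an integer $s\ge1$ let $U^{(s)}\subseteq U$ be spanned by the classes of the $a_i$ with $s_i\ge s$, and let $E^{(s)}\subseteq V^*$ be the inverse image of the span of the $b_i$ with $s_i<s$. Sending $a_i$ to $b_i$ for $s_i=s$ gives an isomorphism
\[
\beta_s:U^{(s)}/U^{(s+1)}\longrightarrow E^{(s+1)}/E^{(s)}.
\]
We have $(U^{(1)},E^{(1)})=(U(\cL_\rho),E(\cL_\rho))$. For large $s$ the space $U^{(s)}$ vanishes, except when $\varphi=1$ and $\rho=\rho_1$. In that case $U^{(s)}=\F\theta$ and $E^{(s)}$ is a hyperplane of $V^*$.

\begin{prop}\label{Phi}
For each $\varphi$ there is a linear map $\Phi:U\to W$ with the following properties.
\begin{enumerate}
\item For $1\le j\le r$ it induces an isomorphism $U(\cG_j)\to W/E(\cG_j)$.
\item For each $\rho$, each $s\ge1$ and each $x\in\bar\F$, the map $\Phi+x\beta_s$ from $U^{(s)}\otimes\bar\F$ to $(W/E^{(s)})\otimes\bar\F$ is injective.
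\item If $\varphi=1$, the second component $b:U\to\F$ of $\Phi$ satisfies $b(\kappa)=0$, and $b(\theta)\ne0$ if $P\ne1$.
\end{enumerate}
\end{prop}

\begin{proof}
We arrange in one sequence the pairs $(U^{(s)},E^{(s)})$ of $\rho_0$ with $s$ decreasing, then the pairs $(U_j,E_j)$, and then, if $P\neq1$, the pairs $(U^{(s)},E^{(s)})$ of $\rho_1$ with $s$ increasing. We let $s$ run until these pairs have become constant. If $\varphi=1$ and $P\ne1$ we append the pair $(0,V^*)$. Towards either end of the sequence the first members decrease and the second members increase, so the identities of Lemma \ref{selmer}(ii) hold for the whole sequence. Thus it is a chain in the sense of the appendix, whose outer steps are given by the $\beta_s$ and whose other steps are of type (a).

Theorem \ref{chain} now gives a map $\Phi$ on $\sum_jU_j$ which satisfies (ii), and (i) for $j\notin J$. The appended step gives $b(\theta)\ne0$. By Lemma \ref{selmer}(iii) we can extend $\Phi$ to $U$ in such a way that $\Phi(u_j)$ lies outside the hyperplane $\Phi(U_j)+E_j$ for all $j\in J$. Then (i) holds for all $j$.

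It remains to achieve $b(\kappa)=0$ for $\varphi=1$. Here $v_i=q_i$ for all $i$. Let $U'\subset U$ be the hyperplane of characters unramified at $p$. If $p$ is not among the $q_i$, all the conditions obtained so far concern only $U'$, and we may redefine $\Phi(\kappa)$ to be $0$. Otherwise $U=U'\oplus\F\theta$, and we scale $\kappa$ so that $\theta'=\theta-\kappa$ lies in $U'$. For $u\in U'$ define $\iota(u)\in\F$ by requiring $u-\iota(u)\theta$ to be unramified at $q_{t-1}$. Then $\iota(\theta')=1$. For $y\in\F$ and $z\in\F^\times$ put
\[
\Phi'(u)=\Phi(u+y\,\iota(u)\theta)\quad(u\in U'),\qquad \Phi'(\theta)=z\Phi(\theta).
\]
The class $\theta$ lies in $U(\cG_t)$ and in all the $U^{(s)}$ attached to $\rho_1$, and it is killed by the $\beta_s$. So $\Phi'$ still satisfies (ii), and (i) for $j=t$. It agrees with $\Phi$ on $U(\cG_j)$ for $j<t-1$. For $j=t-1$ the determinant in (i) is an affine function of $y$ which is non-zero at $y=0$. Since $\#\F\ge3$, we can choose $y$ so that neither this determinant nor $b(\theta')+yb(\theta)$ vanishes. Choosing $z$ with $zb(\theta)=b(\theta')+yb(\theta)$ we obtain (iii) for $\Phi'$.
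\end{proof}

We fix such a map $\Phi$ for every $\varphi$, and realize all of them by a single Galois element. The numbers $\epsilon(\sigma)$ below are triple symbols of the kind introduced by R\'edei \cite{Re}.

\begin{prop}\label{sigma}
There exists $\sigma\in G_S$ with the following properties.
\begin{enumerate}
\item Its image generates $G$, and it fixes $\mu_{p^\infty}$.
\item The Kummer symbol of $v$ at $\sigma$, an element of $\Z_p(1)$, is divisible by $p$ for all $v\in S$, and it has valuation exactly $t+1-i$ for $v=q_i$.
\item For $\varphi=1$ one has $c(\sigma)=b(c)$ for all $c\in U$.
\item For any $\varphi$, let $c$ and $u$ be cocycles representing classes in $U$ and $V$, with $c(\sigma)=0$ and $c\cup u=d\epsilon$ for a cochain $\epsilon:G_S\to\F(\omega)$. Then $\epsilon(\sigma)=\Phi(c)(u)$.
\end{enumerate}
\end{prop}

\begin{proof}
Conditions (i) and (iii) concern abelian extensions of $\Q$. They are compatible by our assumption and Proposition \ref{Phi}(iii). As $p$ is odd, adjoining the $p$-power roots of all $v\in S$ to $\Q^{ab}$ gives an extension with group $\Z_p(1)^S$, so we can also arrange (ii).

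Every cocycle $G_S\to\F(\omega)$ is a combination of Kummer cocycles of the $v\in S$ and a coboundary, and therefore vanishes at $\sigma$. Let $U_\sigma$ be the space of cocycles $G_S\to\F(\varphi)$ vanishing at $\sigma$. It injects into $U$, because $\varphi(\sigma)\ne1$ unless $\varphi=1$. If $\sum c_i\cup u_i=d\epsilon$ with $c_i\in U_\sigma$, then $\epsilon(\sigma)$ does not depend on the choice of $\epsilon$. Nor does it change if we add a coboundary to $u_i$, since this changes $\epsilon(\sigma)$ by a multiple of $c_i(\sigma)$. Thus $\epsilon(\sigma)$ defines a linear form on the kernel of the cup product on $U_\sigma\otimes V$. It suffices to show that any element of $U^*\otimes V^*$ can be added to this form, for one $\varphi$ at a time, without affecting anything else.

Let $H\subseteq G_S$ be the common kernel of $\omega$ and all the $\varphi$. Its index is prime to $p$, and the modules $\F(\varphi)$ and $\F(\varphi^{-1}\omega)$ are simple and pairwise non-isomorphic. Hence evaluation of cocycles gives a surjection $H\to\prod_\varphi(U^*\times V^*)$. Let $H_\infty\subseteq H$ be the subgroup fixing $K(\mu_{p^\infty})$. It surjects onto each $V^*$, since the abelian group $G_S/H_\infty$ has no cohomology in the non-trivial module $\F(\varphi^{-1}\omega)$.

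Choose $h\in H$ with a prescribed image in one factor $U^*$ and with trivial image in all other factors. Choose $g\in H_\infty$ with a prescribed image in the corresponding $V^*$. Let $a\in\hat\Z$ have as $p$-component the cyclotomic character of $h$, and $1$ as all other components. The element $w=hgh^{-1}g^{-a}$ fixes $K(\mu_{p^\infty})$ and the $p$-power roots of all $v\in S$, and it is killed by all cocycles $c$ and $u$. On $H$ we have
\[
\epsilon(g_1g_2)=\epsilon(g_1)+\epsilon(g_2)-\sum c_i(g_1)u_i(g_2),
\]
so that $(c_i,u_i,\epsilon)$ is a homomorphism to a Heisenberg group of exponent $p$. As $a\equiv1\bmod p$, it takes the same value at $w$ as at $hgh^{-1}g^{-1}$. It follows that
\[
\epsilon(\sigma w)=\epsilon(\sigma)+\epsilon(w)=\epsilon(\sigma)-\sum c_i(h)u_i(g).
\]
The forms so obtained span $U^*\otimes V^*$.
\end{proof}

Let $N>t$. We call a prime $\ell\notin S$ \emph{admissible of level $N$} if, for a suitable choice of the decomposition group $G_\ell$, its Frobenius element has the properties of Proposition \ref{sigma}, with $\mu_{p^N}$ in (i) and with Kummer symbols modulo $p^N$ in (ii). We keep this choice of $G_\ell$. These conditions concern a finite quotient of $G_S$, so by Chebotarev's theorem the admissible primes of level $N$ have positive density. They are inert in $K$ and congruent to $1$ modulo $2p^N$.

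For such an $\ell$ let $\psi:G_{S\cup\{\ell\}}\to\Z/p^N$ be a surjective character of conductor $\ell$, and write $\psi(v)$ for its value on a Frobenius element at $v$. By (ii), $\psi(q_i)$ has valuation $t+1-i$, and the reduction $\bar\psi$ of $\psi$ modulo $p$ vanishes on $G_v$ for all $v\in S$.

\begin{lem}\label{recip}
Let $k/\F$ be a finite extension and $c:G_S\to k(\varphi)$ a non-zero cocycle which vanishes on $G_\ell$ and whose class lies in $U(\cL)\otimes k$. Then this class is non-zero. The pair $(\bar\psi\cup c,0)$ defines an element of $H^2_c(G_{S\cup\{\ell\}},k(\varphi))$, hence by duality an element $o(c)$ of $V(\cL)^*\otimes k$, and
\[
o(c)=\lambda\,\Phi(c)\quad\text{in }(W/E(\cL))\otimes k
\]
for some $\lambda\in\F_p^\times$.
\end{lem}

\begin{proof}
A coboundary which vanishes on $G_\ell$ is zero, since $\ell$ is inert. The cocycle $\bar\psi\cup c$ vanishes identically on $G_v$ for all $v\in S\cup\{\ell\}$, so the pair is a cocycle with compact support. If $\varphi=1$, then $b(c)=0$ by Proposition \ref{sigma}(iii). Let $u\in V(\cL)$. The class $c\cup u$ is locally trivial. As $\Z[1/S]$ has trivial class group, $H^2(G_S,\mu_p)$ injects into the Brauer group of $\Q$, and thus $c\cup u=d\epsilon$ on $G_S$. Therefore
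\[
o(c)(u)=\pm\sum_{v\in S\cup\{\ell\}}\mathrm{inv}_v(\bar\psi\cup\epsilon)=\pm\,\mathrm{inv}_\ell(\bar\psi\cup\epsilon).
\]
On $G_\ell$ the cochain $\epsilon$ is an unramified homomorphism, while $\bar\psi$ is ramified. So the right hand side is $\lambda\,\epsilon(\mathrm{Frob}_\ell)$ with $\lambda\in\F_p^\times$ depending only on $\psi$. Now apply Proposition \ref{sigma}(iv), extended linearly to $k$.
\end{proof}

\section{The cyclic case}\label{sec:main}

Our aim is to bound $A(K_N)$ for all admissible primes of large level. We write $L_N$ for the $p$-Hilbert class field of $K_N$. The first step is a limit argument of the kind used in the patching method of Taylor and Wiles \cite{TW}.

\begin{prop}\label{cocycle}
Suppose that there is a sequence of admissible primes along which both the level $N$ and $\#A(K_N)$ tend to infinity. Then there exist
\begin{itemize}
\item characters $\varphi$ and $\rho$ as in the previous section,
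\item a complete discrete valuation ring $(\cO,\fm)$ with finite residue field $k$, and a local homomorphism $\fo\to\cO$ which is injective if $\rho=\rho_1$,
\item an element $0\ne\alpha\in\fm$,
\end{itemize}
such that the following holds. For every $e$ there are an admissible prime $\ell$ and a cocycle
\[
c:\Gal(L_N/\Q)\longrightarrow(\cO/\fm^e)(\chi),\qquad\chi=\rho\cdot(1+\alpha)^{\psi},
\]
which is non-zero modulo $\fm$ and vanishes on $G_\ell$.
\end{prop}

\begin{proof}
We identify $\Gal(K_N/\Q)$ with $G\times\Z/p^N$ by means of $\psi$. In this way $A(K_N)$ is a module over $\Lambda=\Z_p[G][[T]]$, with $1+T$ acting as $1\in\Z/p^N$. Exactly one prime ramifies in $K_N/K$, and it is totally ramified, so $A(K_N)/T\cong A(K)$. In particular the number of generators of $A(K_N)$ is bounded. Let $\mathfrak r$ be the radical of $\Lambda$. After passing to a subsequence we find a finitely generated $\Lambda$-module $Y$ such that, for each $i$, we eventually have $Y/\mathfrak r^i\cong A(K_N)/\mathfrak r^i$. The module $Y/T$ is finite. But $Y$ is infinite, since otherwise Nakayama's lemma would give $A(K_N)\cong Y$ eventually.

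Choose a prime $\mathfrak P$ in the support of $Y$ with $\dim\Lambda/\mathfrak P=1$, and let $\cO$ be the normalization of $\Lambda/\mathfrak P$. The image $\alpha$ of $T$ is non-zero. The character $G\to\cO^\times$ comes from one of our $\rho$, where we take $\rho_0$ if it is trivial on $P$. There is a $\Lambda$-linear map $Y\to\cO$ whose image is not contained in $\fm$. Hence for every $e'$ and every late enough member of the sequence, $\chi$ is well defined modulo $\fm^{e'}$ and we get an equivariant homomorphism $f:A(K_N)\to(\cO/\fm^{e'})(\chi)$ which is non-zero modulo $\fm$.

Let $\tau\in\Gal(L_N/\Q)$ be the element of the inertia group at $\ell$ with $\psi(\tau)=1$. Commutators lie in $\Gal(L_N/K_N)=A(K_N)$, so we may put
\[
c'(g)=f(\tau g\tau^{-1}g^{-1}).
\]
This is a cocycle, and its restriction to $A(K_N)$ is $\alpha f$. All inertia groups of $\Gal(L_N/\Q)$ inject into the abelian group $\Gal(K_N/\Q)$, so all decomposition groups are abelian. In particular $c'$ vanishes on $G_\ell$. Finally we divide $c'$ by the largest possible power of a uniformizer. This power divides $\alpha$, so for $e'$ large enough we obtain the desired cocycle modulo $\fm^e$.
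\end{proof}

We can now prove the result announced at the beginning.

\begin{thm}\label{main}
Let $p$ be an odd prime and $K$ a real cyclic field with $p^2\nmid[K:\Q]$ and $K\cap\Q(\mu_{p^\infty})=\Q$. Then there is an integer $m$ with the following property. For every $N>m$ there is a set of positive density of primes $\ell\equiv1\bmod 2p^N$, inert in $K$, for which $\#A(K_N)\le p^m$ and $A(K)$ capitulates in $K_m$. In particular Conjecture \ref{conj} holds for $K$ and $p$.
\end{thm}

\begin{proof}
By Lemma \ref{bound} it suffices to derive a contradiction from the conclusion of Proposition \ref{cocycle}. We take $e$ large, and we will consider $c$ modulo $\alpha\fm$. Put $B=\cO/\alpha\fm$, and let $\bar c$ be the reduction of $c$ modulo $\fm$. It is a non-zero cocycle $G_S\to k(\varphi)$ which vanishes on $G_\ell$. In $B$ we have $\chi=\rho(1+\alpha\bar\psi)$. So, if we view $c$ as a cochain with values in $B(\rho)$, then
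\begin{equation}\label{dc}
dc=-\alpha\,(\bar\psi\cup\bar c).
\end{equation}

\emph{The local behaviour of $c$.} Since the decomposition groups are abelian, we have
\begin{equation}\label{local}
(\chi(g)-1)c(h)\equiv(\chi(h)-1)c(g)\bmod\fm^e\qquad(g,h\in G_v).
\end{equation}
For $v=q_i$ put $\eta_v=(1+\alpha)^{\psi(v)}-1$, using any lift of $\psi(v)$ to $\Z$. Its valuation depends only on $i$ and $\alpha$. Below we divide congruences modulo $\fm^e$ only by non-zero elements whose valuation is independent of $e$ and $\ell$. For $e$ large the results are therefore valid in $B$.

Suppose that $\rho$ is unramified at $v\in S$. Then $c$ is a homomorphism on $I_v$, and it vanishes there unless $v$ is one of the $q_i$. In the latter case $c(I_v)$ is killed by $p$ and, by \eqref{local}, also by $\chi(\mathrm{Frob}_v)-1$. If $p=0$ in $\cO$, the second element is a unit or equals $\eta_v\ne0$. So $c(I_v)=0$ in $B$. Suppose next that $\rho$ is ramified at $v$ and that $\varphi$ is non-trivial on $G_v$. Then \eqref{local} shows that $c_{|G_v}$ is a multiple of $\chi-1$, which equals $\rho-1$ in $B$. Altogether
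\begin{equation}\label{inCv}
c_{|G_v}\in C^1_v(B)
\end{equation}
for all $v\in S\cup\{\ell\}$, except possibly if $\rho=\rho_1$ and $v$ is one of $v_1,\dots,v_r$.

For $\rho=\rho_1$ and $v=v_i$ we use \eqref{local} in two ways. Taking $g\in I_v$ with $\theta(g)=1$, we see that $c_{|G_v}$ is a multiple of $(\chi-1)/\pi$ as soon as $\pi$ divides $\eta_v$. Hence
\begin{equation}\label{small}
\eta_v\in\pi\alpha\fm\quad\Longrightarrow\quad\text{\eqref{inCv} holds at }v.
\end{equation}
Taking for $g$ a Frobenius element with $\theta(g)=0$, we get
\begin{equation}\label{large}
\pi\in\eta_v\alpha\fm\quad\Longrightarrow\quad c(I_v)=0\text{ in }B.
\end{equation}

\emph{First case: \eqref{inCv} holds for all $v$.} We use the complex $\cC$ with $S'=S\cup\{\ell\}$. The reduction of $c$ modulo $\alpha$ lies in $H^1(\cC(\cO/\alpha))$. By \eqref{dc}, the connecting homomorphism of
\[
0\longrightarrow k\xrightarrow{\ \alpha\ }B\longrightarrow\cO/\alpha\longrightarrow0
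\]
sends it to $-o(\bar c)$. On the other hand we can compute this homomorphism with Lemma \ref{matrix}. The class of $c$ is given by elements $c_i\in\cO$ with $\pi^{s_i}c_i\in\alpha\cO$. We have $\bar c=\sum\bar c_ia_i$, and the image of $c$ is $\sum\overline{(\pi^{s_i}c_i/\alpha)}\,b_i$.

Let $s\ge1$ be minimal with $\pi^s\in\alpha\cO$, and let $x\in k$ be the residue class of $\pi^s/\alpha$. If $s_i<s$, then $\bar c_i=0$. The coefficient of $b_i$ is $x\bar c_i$ for $s_i=s$ and $0$ for $s_i>s$. So the class of $\bar c$ lies in $U^{(s)}\otimes k$, and by Lemma \ref{recip} it is non-zero and satisfies
\[
\lambda\,\Phi(\bar c)+x\beta_s(\bar c)=0\quad\text{in }(W/E^{(s)})\otimes k.
\]
This contradicts Proposition \ref{Phi}(ii).

\emph{Second case: \eqref{inCv} fails for some $v$.} Then $\rho=\rho_1$, and by \eqref{small} there is a smallest $j$ with $\eta_{v_j}\notin\pi\alpha\fm$. Normalize the valuation of $\cO$ so that $\pi$ has valuation $1$, and let $w_n$ be the valuation of $(1+\alpha)^{p^n}-1$. Thus $w_0$ is the valuation of $\alpha$, and $w_{t+1-i}$ is that of $\eta_{q_i}$. As $p\ge3$, we have
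\[
w_{n+1}\ge\min(pw_n,\,w_n+p-1)\ge w_n+2\min(w_n,1).
\]
If $w_0\ge1$, this gives $w_n>1+w_0$ for all $n\ge1$, contrary to the existence of $j$. So $w_0<1$, and $w_n\ge3w_0$ for $n\ge1$. If $w_n\ge1-w_0$ for some $n\ge1$, then
\[
w_{n+1}\ge1-w_0+2\min(3w_0,1)>1+w_0.
\]
Since $\eta_{v_j}$ has valuation at most $1+w_0$, it follows that $\eta_{v_i}$ has valuation less than $1-w_0$ for all $i>j$. In other words \eqref{large} applies to these primes.

Because $w_0<1$ we have $\pi=0$ in $B$. So $B(\rho)=B(\varphi)$ is a vector space over $\F$, and $c$ is a homomorphism on each $G_{v_i}$. It is a multiple of $\theta$ for $i<j$, by \eqref{small}, and it is unramified for $i>j$. For $i=j$ it is the sum of a multiple of $\theta$ and an unramified homomorphism, since the $p$-part of the inertia group in $\Gal(L_N/\Q)$ has order $p$. Together with \eqref{inCv} at the other primes, this shows that for each $v\in S$ the restriction of $c$ to $G_v$ is a cocycle satisfying the local condition of $\cG_j$.

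In particular the class of $\bar c$ lies in $U(\cG_j)\otimes k$. Now compose $c$ with an $\F$-linear retraction of $\alpha:k\to B$. We get a cochain $c_1$ with $dc_1=-\bar\psi\cup\bar c$, which vanishes on $G_\ell$ and also satisfies the local conditions of $\cG_j$. The pair $(\bar\psi\cup\bar c,0)$ is then cohomologous to $(0,(c_{1|G_v})_v)$, and the latter is orthogonal to $V(\cG_j)$. By Lemma \ref{recip}, the non-zero class of $\bar c$ is mapped by $\Phi$ into $E(\cG_j)\otimes k$. This contradicts Proposition \ref{Phi}(i).
\end{proof}

\begin{cor}
Conjecture \ref{conj} holds at $p$ for every cyclic field of odd prime degree $p$. In particular it holds for the $3$-class group of every cyclic cubic field.
\end{cor}

\begin{proof}
The only field not covered by the theorem is the one of conductor $p^2$. Its $p$-class group is trivial, which gives (i). For (ii) choose $\ell\equiv1\bmod 2p^N$ such that $p$ is not a $p$-th power modulo $\ell$. Then $p$ is inert in the field $M$ of degree $p^N$ and conductor $\ell$. Both $M/\Q$ and $K_N/M$ are cyclic $p$-extensions with exactly one ramified prime, so $A(K_N)=0$.
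\end{proof}

We close by indicating where the assumption was used. If $p^2$ divides the degree, then $\varphi$ has more than two lifts up to conjugacy. The subspaces in Proposition \ref{Phi} are then arranged along a tree, whereas the appendix deals only with chains. For $p=2$ the modules $\F(\varphi)$ and $\F(\varphi^{-1}\omega)$ are no longer distinguished by their parity, so the argument of Proposition \ref{sigma} does not produce arbitrary bilinear forms. Finally, the hypotheses that $K$ is cyclic and disjoint from $\Q(\mu_{p^\infty})$ allow $\ell$ to be inert, which was needed in Lemma \ref{recip} and Proposition \ref{cocycle}.

\section{Appendix: Chains of subspaces}

In this appendix $\F$ is a finite field with $q\ge3$ elements, and $U$ and $W$ are finite-dimensional vector spaces over $\F$. A \emph{chain} is a sequence of pairs of subspaces $U_i\subseteq U$ and $E_i\subseteq W$, for $0\le i\le n$, such that $\dim U_i+\dim E_i=\dim W-1$ and
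\begin{equation}\label{convex}
U_i=\Bigl(\sum_{j\le i}U_j\Bigr)\cap\Bigl(\sum_{j\ge i}U_j\Bigr),\qquad
E_i=\bigcap_{j\le i}E_j+\bigcap_{j\ge i}E_j.
\end{equation}
We put $Z_i=U_i\oplus E_i\subseteq U\oplus W$, and we require each step $(i-1,i)$ to be of one of the following types.
\begin{itemize}
\item[(a)] $Z_{i-1}\cap Z_i$ has codimension at most one in $Z_i$.
\item[(b)] $U_i\subseteq U_{i-1}$ and $E_{i-1}\subseteq E_i$, and an isomorphism $\beta:U_{i-1}/U_i\to E_i/E_{i-1}$ is given.
\item[(c)] The same as (b) with $i-1$ and $i$ interchanged.
\end{itemize}
For a linear map $\Phi:U\to W$ we define $\tilde\Phi:U\oplus W\to W$ by $\tilde\Phi(u,w)=\Phi(u)+w$.

We begin with two facts about vector bundles on $\PP^1_\F$. Such a bundle $\cQ$ is a direct sum of line bundles $\cO(d_i)$. Its sections are the tuples of polynomials $f_i(x)$ of degree at most $d_i$. The value in the fibre $\cQ_0$ is given by the constant terms, and the value in $\cQ_\infty$ by the coefficients of $x^{d_i}$. Zeros of sections are always taken over $\bar\F$.

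\begin{lem}\label{count}
Suppose that $\cQ$ has rank at least $2$ and that all $d_i\ge1$. Let $0\ne y\in\cQ_\infty$. Then there is a line in $\cQ_0$ with the following property: for every $z$ outside this line, fewer than half of the sections with values $z$ at $0$ and $y$ at $\infty$ have a zero.
\end{lem}

\begin{proof}
Choose $j$ with $y_j\ne0$ and $d_j$ minimal. Subtracting suitable multiples of $x^{d_i-d_j}f_j$ from the other $f_i$, we may assume that $y_i=0$ for $i\ne j$. We take the $j$-th axis as our line, and we choose $i\ne j$ with $z_i\ne0$. Then $f_i$ and $f_j$ have no common zero at $0$ or $\infty$. Their remaining coefficients are independent and uniformly distributed.

A monic irreducible polynomial of degree $e$, different from $x$, divides $f_i$ with probability $q^{-e}$ if $e<d_i$. It never does so if $e\ge d_i$, since $f_i$ is non-zero of degree less than $d_i$. It divides $f_j$ with probability $q^{-e}$ if $e<d_j$, and $f_j$ has at most one irreducible factor of degree $\ge d_j$. So the probability of a common zero is at most $1/q$ if $d_j=1$, and otherwise it is at most
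\[
q^{-2}+(q-1)q^{-2}+\sum_{e\ge2}\frac{q^e}{e}\,q^{-2e}\le\frac1q+\frac1{2q(q-1)}<\frac12.\qedhere
\]
\end{proof}

\begin{lem}\label{prop}
Suppose that $\cQ$ has rank at least $2$ and that all $d_i\ge0$. For every hyperplane $H\subset\cQ_\infty$ there is a hyperplane $H'\subset\cQ_0$ such that each $z\notin H'$ is the value at $0$ of a section without zeros whose value at $\infty$ lies outside $H$.
\end{lem}

\begin{proof}
If all $d_i\ge1$, apply Lemma \ref{count} to any $y\notin H$. Otherwise some coordinates are constants, and a section has no zero as soon as one of them is non-zero. If the equation of $H$ involves only these coordinates, we define $H'$ by the same equation. If it involves a coordinate with $d_i\ge1$, we define $H'$ by the vanishing of one constant coordinate, and we adjust the coefficient of $x^{d_i}$ in $f_i$.
\end{proof}

\begin{thm}\label{chain}
For every chain there is a linear map $\Phi:U\to W$ such that
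\begin{enumerate}
\item $\tilde\Phi$ is injective on each $Z_i$, and on $Z_{i-1}+Z_i$ for each step of type \textup{(a)};
\item for each step of type \textup{(b)} and each $x\in\bar\F$, the map $\Phi+x\beta$ from $U_{i-1}\otimes\bar\F$ to $(W/E_{i-1})\otimes\bar\F$ is injective, and likewise for type \textup{(c)}.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $U=\sum U_i$. By Gabriel's theorem \cite{Ga}, a representation of a quiver of type $A$ is a direct sum of interval representations. We apply this to
\[
U_0\supseteq U_0\cap U_1\subseteq U_1\supseteq\dots\subseteq U_n.
\]
The colimit of this diagram is $U$, because \eqref{convex} gives $(U_0+\dots+U_{i-1})\cap U_i=U_{i-1}\cap U_i$. So there are a basis $a_1,\dots,a_m$ of $U$ and intervals $I_1,\dots,I_m$ in $\{0,\dots,n\}$ such that $U_i$ is spanned by the $a_k$ with $i\in I_k$. We number them so that $\#I_1\ge\#I_2\ge\cdots$.

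To each step we attach a \emph{frame} of $\dim W-1$ vectors depending on $x\in\PP^1$. Its constant members are the $a_k$ in $U_{i-1}\cap U_i$ together with a basis of $E_{i-1}\cap E_i$. Its other members have the form $z+xz'$, with value $z'$ at $x=\infty$. Here $z$ and $z'$ run through bases of $Z_{i-1}$ and $Z_i$ modulo $Z_{i-1}\cap Z_i$, and each of them is either some $a_k$ or a vector of $W$. In type (a) there is at most one such member. In type (b), $z$ runs through the $a_k$ in $U_{i-1}\setminus U_i$ and $z'$ is a lift of $\beta(z)$; type (c) is symmetric. The theorem says exactly that $\tilde\Phi$ is injective on the $Z_i$ and maps every frame to a linearly independent family at every $x\in\PP^1(\bar\F)$.

Let $Z_i^k$ be spanned by $E_i$ and the $a_j\in U_i$ with $j\le k$. The $k$-th \emph{partial frame} of a step is obtained by omitting the members which involve some $a_j$ with $j>k$. We choose $\Phi(a_1),\Phi(a_2),\dots$ in turn, in such a way that $\tilde\Phi$ is injective on all $Z_i^k$ and keeps all $k$-th partial frames independent at every point. For $k=0$ this is clear.

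Suppose that it has been done for $k-1$, and write $I_k=[i_0,i_1]$ and $Y_i=Z_i^{k-1}$. No earlier interval is properly contained in $I_k$. Together with \eqref{convex} this gives
\begin{align}
Y_i&=\bigcap_{i_0\le j\le i}Y_j+\bigcap_{i\le j\le i_1}Y_j\qquad(i\in I_k),\label{glue}\\
Y_{i_1}&=\bigcap_{j\in I_k}Y_j+(Y_{i_1}\cap Y_{i_1+1})\qquad(\text{if }i_1<n),\label{end}
\end{align}
and the analogue of \eqref{end} at $i_0$.

For $i\in I_k$ put $Q_i=W/\tilde\Phi(Y_i)$, a space of dimension at least $2$. For a step $(i-1,i)$ which meets $I_k$, let $\cQ$ be the quotient of the trivial bundle with fibre $W$ by the image of the $(k-1)$-th partial frame. This is a globally generated bundle of rank at least $2$, and there are surjections $\cQ_0\to W/\tilde\Phi(Y_{i-1})$ and $\cQ_\infty\to W/\tilde\Phi(Y_i)$. The subbundle we have divided by is a sum of copies of $\cO$ and $\cO(-1)$, so
\begin{equation}\label{sections}
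H^0(\cQ)=W/\tilde\Phi(Y_{i-1}\cap Y_i).
\end{equation}
The vector $w=\Phi(a_k)$ has to satisfy the following conditions.
\begin{itemize}
\item[(1)] It is non-zero in $Q_i$ for all $i\in I_k$.
\item[(2)] For each step inside $I_k$, it has no zero as a section of $\cQ$.
\item[(3)] If the $k$-th partial frame of the step $(i_1,i_1+1)$ contains a member $a_k+xz'$, then the section $w+x\tilde\Phi(z')$ of $\cQ(1)$ has no zero. The symmetric condition holds for the step $(i_0-1,i_0)$.
\end{itemize}

In (3) the value $\tilde\Phi(z')$ at $\infty$ is non-zero, because $\tilde\Phi$ is injective on $Y_{i_1+1}$. Lemma \ref{count} therefore gives a line in $\cQ_0$, and we choose a hyperplane $H_{i_1}\subset Q_{i_1}$ containing its image. In the same way the left end gives a hyperplane $H\subset Q_{i_0}$. Where there is no condition (3), we take any hyperplane.

We now go from right to left. For a step $(i-1,i)$ inside $I_k$, apply Lemma \ref{prop} to the inverse image of $H_i$ in $\cQ_\infty$. The image in $Q_{i-1}$ of the complement of the resulting hyperplane contains the complement of some hyperplane $H_{i-1}$. Having reached $i_0$, we choose a vector of $Q_{i_0}$ outside $H\cup H_{i_0}$. Going back from left to right, we obtain vectors $w_i\in Q_i\setminus H_i$ and, on each step inside $I_k$, a section without zeros which induces $w_{i-1}$ and $w_i$.

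All these sections come from a single $w\in W$. Indeed, suppose that $w$ gives the sections on the steps to the left of $i$, and let $w'\in W$ give the section on $(i,i+1)$, which is possible by \eqref{sections}. Then $w'-w\in\tilde\Phi(Y_i)$. We decompose this difference according to \eqref{glue} and add its first summand to $w$. This does not change the earlier sections, and it produces the next one. So we have found $w$ satisfying (1) and (2), whose images in $Q_{i_0}$ and $Q_{i_1}$ avoid $H$ and $H_{i_1}$.

These properties are preserved if we add to $w$ an element of $M=\tilde\Phi(\bigcap_{j\in I_k}Y_j)$. Choose such an element uniformly at random. By \eqref{end} and \eqref{sections}, the resulting section of $\cQ$ on the step $(i_1,i_1+1)$ is uniformly distributed among those with image $w_{i_1}$ in $Q_{i_1}$. All of their values at $0$ lie outside the line of Lemma \ref{count}. Moreover, adding $x\tilde\Phi(z')$ is a bijection from $H^0(\cQ)$ onto the sections of $\cQ(1)$ with value $\tilde\Phi(z')$ at $\infty$. Hence (3) fails at the right end with probability less than $1/2$. The same is true at the left end. So some element of $w+M$ satisfies (1), (2) and (3), and the induction is complete.
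\end{proof}

\end{document}
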